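\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin={28mm,28mm},vmargin={30mm,35mm}]{geometry}
\usepackage[colorlinks,allcolors={blue}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dev}{dev}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\SO}{{\rm SO}(d)}
\newcommand{\hull}{\mathcal{C}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\Fh}{\mathcal{F}_h}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\GD}{\Gamma_{\rm D}}
\newcommand{\GN}{\Gamma_{\rm N}}
\newcommand{\HD}{H^1_{\rm D}}
\newcommand{\UD}{\underline{U}_{h,{\rm D}}}
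\newcommand{\Ih}{\underline{I}_h}
\newcommand{\uv}{\underline{v}}
\newcommand{\uw}{\underline{w}}
\newcommand{\uu}{\underline{u}_h}
\newcommand{\uh}{\hat{\underline{u}}}
\newcommand{\ue}{\underline{e}}
\newcommand{\Gs}{G_{{\rm s},h}}
\newcommand{\Ds}{\nabla_{\rm s}}

\title{A low-order nonconforming method for elasticity on general meshes\\ without jump penalisation in the bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Discretisations with one constant vector per face, such as the Crouzeix--Raviart element and the lowest-order Hybrid High-Order method, do not satisfy Korn's inequality.
In the presence of traction conditions, they are therefore stabilised by penalising jumps across all interior faces.
We show that this is unnecessary.
On every regular polytopal mesh in two and three dimensions, the interior jumps are controlled by the strain, by the jumps near the boundary, and by the difference between the total volume of the deformed elements and the volume enclosed by the deformed boundary.
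The result is a frame-indifferent geometric rigidity estimate, of which a discrete Korn inequality is the linearisation.
On quasi-uniform meshes, only the faces touching the boundary need to be penalised.
We obtain a symmetric, locking-free method with the Crouzeix--Raviart stencil in the bulk, valid for heterogeneous anisotropic materials and mixed boundary conditions, whose stress is quasi-optimal without regularity assumptions.
In finite elasticity with small strains, discrete global minimisers converge as $h$, uniformly in the incompressible limit.
\end{abstract}

\section{Introduction}

Among face-based discretisations of elasticity, the cheapest are those whose unknowns are the mean values of the displacement on the mesh faces.
They include the Crouzeix--Raviart element \cite{CR} and, on polytopal meshes, the Hybrid High-Order (HHO) method with $k=0$.
Their discrete divergence commutes with interpolation, which rules out locking.
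However, the elements can rotate about the face centroids at no cost in strain, so that Korn's inequality fails \cite{Falk}.
For a homogeneous body clamped along its whole boundary, this is avoided by writing the equations in Navier form \cite{BS}.
The Navier form does not have the physical traction as its natural boundary condition, and other remedies have been developed for the general case.

The most common one, based on \cite{Brenner,HL}, penalises the jumps across all interior faces; see \cite{DPL,BDG,KP} for polytopal meshes.
In particular, Botti, Di Pietro, and Guglielmana \cite{BDG} show that no local positive semidefinite stabilisation has, for $k=0$, the stability and consistency properties required in HHO methods.
They introduce a jump penalisation, and observe that it makes static condensation unattractive.
Other remedies increase the degree \cite{DPE,CT}, introduce vertex unknowns \cite{KS,KP,DK} or, in two dimensions, project the rotation on macroelements \cite{Falk,Yu}.
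Each of them gives up, throughout the domain, either the unknowns or the stencil of the original method.

In this paper we prove that both can be retained outside a thin boundary layer.
We add to the energy a multiple of the \emph{volume defect}
\[
\sum_{T\in\Th}|T|\det(I+G_T\uv)\;-\;\text{volume enclosed by the deformed boundary},
\]
with $G_T$ denoting the discrete gradient on the element $T$.
The first term is assembled element by element, and the second is a boundary integral.
The defect vanishes for continuous piecewise affine deformations, while the spurious rotations open gaps or overlaps between the elements.
Our main result, Theorem \ref{thm:rigidity}, states that the defect, together with the strain and the usual element-local stabilisation, controls \emph{all} the jumps as soon as those near the boundary are penalised.
This holds for arbitrarily large deformations, and its linearisation is the Korn inequality of Theorem \ref{thm:korn}.
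In mechanical terms, the elements are put under a uniform tension, balanced by a fictitious internal pressure acting on the boundary.

The resulting method has $d$ unknowns per face and no others.
Outside the boundary layer, which contains a fraction $O(h)$ of the faces of a quasi-uniform mesh, two faces are coupled only if they belong to the same element.
The stress error is bounded by the error of the best piecewise constant approximation, with a constant independent of the Korn constant of the domain and of any upper bound on the elasticity tensor (Theorem \ref{thm:energy}).
The construction is frame-indifferent, and yields a locking-free error estimate in finite elasticity (Theorem \ref{thm:finite}).
To our knowledge, no method with these unknowns and this bulk stencil was known to be stable under traction conditions on arbitrary regular meshes.

Several ingredients are borrowed.
Adding the determinant to gain convexity near the rotations is the device of \cite{FT,CDKM} for lattices with prescribed boundary deformation, and its linear counterpart underlies \cite{BS}.
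The mechanical picture is that of prestress stability \cite{CW}.
The moment-preserving smoother and its use in the error analysis come from \cite{VZ,EZ}; see \cite{CT} for quasi-optimal stresses with $k\ge1$ on simplices.
The comparison of small-strain equilibria with global minimisers goes back to \cite{Zhang}.
The new point is the treatment of a free boundary.
There, the enclosed volume is not prescribed, and the discrete energy is not a sum of nonnegative local terms.
The paper is theoretical: we do not compute the thresholds on the parameters, and report no numerical tests.

Sections \ref{sec:continuous} and \ref{sec:discrete} describe the continuous and discrete settings.
The rigidity and Korn inequalities are proved in Section \ref{sec:rigidity}.
The method is stated in Section \ref{sec:scheme} and analysed in Section \ref{sec:convergence}.
Section \ref{sec:finite} deals with finite elasticity.

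\section{Continuous setting}\label{sec:continuous}

Let $\Omega\subset\Real^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polytope.
The body is clamped on a closed, possibly empty, part $\GD$ of $\partial\Omega$, and tractions are prescribed on $\GN:=\partial\Omega\setminus\GD$.
We denote by $\HD$ the space of fields in $H^1(\Omega;\Real^d)$ that vanish on $\GD$, by $(\cdot,\cdot)$ and $\|\cdot\|$ the product and norm of $L^2(\Omega)$, and by $|\cdot|$ the Frobenius norm.
The elasticity tensor $\bC$ is symmetric, constant on each mesh element, and such that, for some $\mu>0$,
\begin{equation}\label{eq:C}
\bC\tau:\tau\ge2\mu|\tau|^2\qquad\forall\tau\in\Real^{d\times d}_{\rm sym}.
\end{equation}
The load $\ell$ is a bounded linear form on $\HD$, which vanishes on infinitesimal rigid motions if $\GD=\emptyset$.
With $\Ds$ denoting the symmetric gradient, the linear problem reads: Find $u\in\HD$ such that
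\begin{equation}\label{eq:weak}
(\sigma,\nabla v)=\ell(v)\qquad\forall v\in\HD,\qquad\text{where }\sigma:=\bC\Ds u.
\end{equation}

We recall two classical tools.
First, the determinant is a null Lagrangian: if $w$ and $z$ are Lipschitz maps that coincide on $\partial\Omega$, then
\begin{equation}\label{eq:null}
\int_\Omega\det\nabla w=\int_\Omega\det\nabla z\quad\text{and}\quad\int_\Omega\cof\nabla z:\nabla(w-z)=0.
\end{equation}
Setting $N(A,B):=\tr A\tr B-\tr(AB)$ and denoting by $A_{\rm s}$ the symmetric part of $A$, we have
\begin{equation}\label{eq:N}
\det(I+A)=1+\tr A+\tfrac12N(A,A)+O(|A|^3),\qquad 2|A_{\rm s}|^2+N(A,A)=|A|^2+(\tr A)^2.
\end{equation}
The form $\mathrm b(w,z):=\int_\Omega N(\nabla w,\nabla z)$ depends only on the traces of $w,z\in H^1(\Omega;\Real^d)$.
For continuous piecewise smooth fields, it equals $\int_{\partial\Omega}\big((\nabla{\cdot}w)z-(\nabla w)z\big){\cdot}n$.

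The second tool is the geometric rigidity estimate \cite{FJM,CS}.
If $U$ is a bounded Lipschitz domain, $1<p<\infty$, and $y\in W^{1,p}(U;\Real^d)$, there is $R\in\SO$ such that
\begin{equation}\label{eq:fjm}
\|\nabla y-R\|_{L^p(U)}\le C\|\dist(\nabla y,\SO)\|_{L^p(U)}.
\end{equation}
The constant is invariant under dilations of $U$, and uniform over uniformly Lipschitz domains \cite{FJM2,CG}.

\begin{remark}[Rigidity with boundary values]\label{rem:fjm}
For $R,R'\in\SO$ and $c\in\Real^d$, there is an affine subspace $\Lambda$ of dimension $d-2$ such that $|(R-R')x-c|\ge2^{-1/2}|R-R'|\dist(x,\Lambda)$.
If $\Gamma$ is a graph over a $(d-1)$-dimensional disc of radius $L$, it follows that $\|(R-R')x-c\|_{L^p(\Gamma)}$ is at least a fixed multiple of $L^{1+(d-1)/p}|R-R'|$.
Together with the trace and Poincar\'e inequalities, this shows the following.
If $y$ coincides on such a graph $\Gamma\subset\partial U$ with a rigid motion $r(x)=R'x+c'$, then \eqref{eq:fjm} holds with $R=R'$, and a constant depending also on $L/\operatorname{diam}U$.
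\end{remark}

\section{Discrete setting}\label{sec:discrete}

\subsection{Mesh}

We consider polytopal meshes $(\Th,\Fh)$ that are regular in the sense of \cite[Definition 1.9]{book}.
Thus, there is a shape-regular matching simplicial submesh such that each element $T\in\Th$ is a connected union of simplices of diameter comparable to $h_T$, and each (closed, planar) face $F\in\Fh$ is a connected union of simplicial faces.
We assume that $\GD$ is a union of faces.
We denote by $\mathcal F_T$ the faces of $T$, by $n_{TF}$ the outer normal, and by $\mathcal T_F$ the elements sharing $F$.
The mean values on $T$ and $F$ are $\pi_T$ and $\pi_F$, and $\pi_h$ is the projector on piecewise constants.
The mesh is \emph{quasi-uniform} if every $h_T$ is comparable to $h:=\max_Th_T$.

Unless otherwise specified, the constant hidden in $\lesssim$ depends only on $d$ and on the mesh regularity parameter.
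The Poincar\'e, trace, and Korn inequalities hold on each element with such constants, as is seen by chaining its simplices.
Since $\Omega$ is Lipschitz, the elements containing a vertex of the submesh are connected through faces containing that vertex.
Their number is bounded and their diameters are comparable.

Let $\Fh^\infty$ collect the interior faces and the faces in $\GD$.
The jump $[\cdot]_F$ is the difference of the traces on the former, and the trace on the latter.
For $K\ge0$ and $m\ge1$, we define the boundary layers
\[
\Fh^K:=\{F\in\Fh^\infty:\dist(F,\partial\Omega)\le Kh_F\},\qquad
\cL_m:=\{T\in\Th:\dist(T,\partial\Omega)<mh_T\}.
\]
In particular, $\Fh^0$ only contains faces that touch the boundary.

\subsection{Discrete space and reconstructions}

The space of unknowns and the interpolator are
\[
\UD:=\{\uv=(v_F)_{F\in\Fh}: v_F\in\Real^d,\ v_F=0\text{ if }F\subset\GD\},\qquad\Ih v:=(\pi_Fv)_{F\in\Fh}.
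\]
On each element $T$, with $\overline x_{\partial T}$ denoting the centroid of $\partial T$, we set
\[
G_T\uv:=\sum_{F\in\mathcal F_T}\frac{|F|}{|T|}v_F\otimes n_{TF},\qquad
p_T\uv(x):=\sum_{F\in\mathcal F_T}\frac{|F|}{|\partial T|}v_F+(G_T\uv)(x-\overline x_{\partial T}),
\]
and $\delta_{TF}\uv:=\pi_Fp_T\uv-v_F$.
Patching gives $G_h$, its symmetric part $\Gs$, and $p_h$.
We have $G_h\Ih v=\pi_h\nabla v$.
On simplicial meshes, $\delta_{TF}=0$ and $p_h\uv$ is the Crouzeix--Raviart function with face means $v_F$.

Let $A_h\uv$ be the continuous piecewise affine function on the submesh whose value at a vertex $a\notin\GD$ is the average of $p_T\uv(a)$ over the elements containing $a$, and which vanishes on $\GD$.
For each $F\in\Fh$, choose a simplicial face in $F$, and let $b_F$ be the product of the hat functions of its vertices, scaled so that $\pi_Fb_F=1$.
The smoother
\[
E_h\uv:=A_h\uv+\sum_{F\in\Fh}(v_F-\pi_FA_h\uv)\,b_F
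\]
maps $\UD$ into $\HD$ and satisfies $\Ih E_h\uv=\uv$.
Hence,
\begin{equation}\label{eq:Xi}
\Xi_h\uv:=\nabla E_h\uv-G_h\uv\quad\text{has zero mean on every element.}
\end{equation}
The trace of $E_h\uv$ on a boundary face depends only on the unknowns of the elements touching that face.

\begin{lemma}[Local estimates]\label{lem:local}
Set $\alpha_T(\uv):=\max_{F\in\mathcal F_T}h_F^{-1}|\delta_{TF}\uv|$ and $\alpha_F(\uv):=h_F^{-1}\|[p_h\uv]_F\|_{L^\infty(F)}$.
For all $\uv\in\UD$, $z\in\HD$, $T\in\Th$, and $F\in\Fh^\infty$,
\begin{align}
\|\Xi_h\uv\|_{L^\infty(T)}&\lesssim\alpha_T(\uv)+\sum_{F'\in\Fh^\infty,\,F'\cap\overline T\ne\emptyset}\alpha_{F'}(\uv),\label{eq:loc1}\\
\alpha_F(\uv)&\lesssim\sum_{T'\in\mathcal T_F}\big(\alpha_{T'}(\uv)+\pi_{T'}|G_{T'}\uv-\nabla z|\big),\label{eq:loc2}\\
\alpha_T(\Ih z)&\lesssim\pi_T|\nabla z-\pi_T\nabla z|.\label{eq:loc3}
\end{align}
\end{lemma}
\begin{proof}
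At a vertex $a\in\overline T$ of the submesh, $|p_T\uv-A_h\uv|(a)$ is at most the sum of the moduli of the jumps at $a$ across the faces of $\Fh^\infty$ containing $a$.
The coefficient of $b_F$ is $\pi_F(p_T\uv-A_h\uv)-\delta_{TF}\uv$.
An inverse inequality gives \eqref{eq:loc1}.

The mean of $[p_h\uv]_F$ is $\delta_{T_1F}\uv-\delta_{T_2F}\uv$ if $\mathcal T_F=\{T_1,T_2\}$, and $\delta_{TF}\uv$ if $F\subset\GD$.
Writing $[p_h\uv]_F=[p_h\uv-z]_F$, its deviation from the mean is bounded in $L^1(F)$ by the trace and Poincar\'e inequalities.
Since the jump is affine, \eqref{eq:loc2} follows.
The same inequalities give \eqref{eq:loc3}, because $p_T\Ih z-z$ has zero mean on $\partial T$ and gradient $\pi_T\nabla z-\nabla z$.
\end{proof}

\subsection{Stabilisation terms and volume defect}

Let $\Phi(t):=t^2+(d-2)t^3$.
This function is convex, and $\Phi(s+t)\le4(\Phi(s)+\Phi(t))$.
For $K\in[0,\infty]$, we set
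\[
S(\uv):=\sum_{T\in\Th}\sum_{F\in\mathcal F_T}h_F|F|\,\Phi\Big(\frac{|\delta_{TF}\uv|}{h_F}\Big),\qquad
J^K(\uv):=\sum_{F\in\Fh^K}h_F\int_F\Phi\Big(\frac{|[p_h\uv]_F|}{h_F}\Big).
\]
Up to constants, these are $\sum_Th_T^d\Phi(\alpha_T)$ and $\sum_Fh_F^d\Phi(\alpha_F)$.
For $\cL\subset\Th$, let $X(\uv;\cL):=\sum_{T\in\cL}\int_T\Phi(|\Xi_h\uv|)$, and let $X(\uv):=X(\uv;\Th)$.
Lemma \ref{lem:local} and Jensen's inequality yield
\begin{gather}
X(\uv)\lesssim S(\uv)+J^\infty(\uv)\lesssim S(\uv)+\int_\Omega\Phi(|G_h\uv-\nabla z|)\qquad\forall z\in\HD,\label{eq:X}\\
X(\uv;\cL_m)\lesssim S(\uv)+J^K(\uv)\qquad\text{if }K\ge C_0m,\label{eq:XL}
\end{gather}
where $C_0\lesssim1$ is such that every face of $\Fh^\infty$ touching an element of $\cL_m$ lies in $\Fh^{C_0m}$.
Both estimates remain true with $\Phi(t)$ replaced by $t^2$.
In that case, $S$ and $J^K$ become the quadratic forms of
\[
\mathrm s_h(\uw,\uv):=\sum_{T\in\Th}\sum_{F\in\mathcal F_T}\frac{|F|}{h_F}\delta_{TF}\uw\cdot\delta_{TF}\uv,\qquad
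\mathrm j_h^K(\uw,\uv):=\sum_{F\in\Fh^K}\frac1{h_F}\int_F[p_h\uw]_F\cdot[p_h\uv]_F.
\]
We write $|\uv|_h^2:=\mathrm s_h(\uv,\uv)+\mathrm j_h^\infty(\uv,\uv)$, so that, by Lemma \ref{lem:local},
\begin{equation}\label{eq:quad}
\|\Xi_h\uv\|\lesssim|\uv|_h\quad\text{and}\quad|\Ih z|_h\lesssim\|\nabla z-\pi_h\nabla z\|\qquad\forall z\in\HD.
\end{equation}

The strain energy and the volume defect are
\[
D(\uv):=\int_\Omega\Phi\big(\dist(I+G_h\uv,\SO)\big),\qquad
V(\uv):=\int_\Omega\det(I+G_h\uv)-\int_\Omega\det(I+\nabla E_h\uv).
\]
By \eqref{eq:null}, the last integral depends only on the trace of $E_h\uv$.
It is the signed volume enclosed by the deformed boundary.
By \eqref{eq:N} and \eqref{eq:Xi}, $V(t\uv)=\frac{t^2}2\mathrm n_h(\uv,\uv)+O(t^3)$, where
\begin{equation}\label{eq:nh}
\mathrm n_h(\uw,\uv):=\int_\Omega N(G_h\uw,G_h\uv)-\mathrm b(E_h\uw,E_h\uv)=-\int_\Omega N(\Xi_h\uw,\Xi_h\uv).
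\end{equation}
The first expression is used for the assembly, and the second for the analysis.
If $\GD=\emptyset$, then $p_h\Ih$ and $E_h\Ih$ reproduce affine maps, so $D$, $S$, $J^K$, and $V$ are unchanged when a rigid motion is superimposed on the deformation $\Ih\id+\uv$.

\section{Discrete rigidity and Korn inequalities}\label{sec:rigidity}

The aim of this section is to prove the following result and its linear counterpart.
We write $Q^K:=D+S+J^K$.

\begin{theorem}[Discrete rigidity]\label{thm:rigidity}
There are $K_0,C_1,C_2>0$, depending only on $d$ and on the mesh regularity parameter, such that, for all $K\ge K_0$,
\begin{equation}\label{eq:rigidity}
J^\infty(\uv)\le C_1V(\uv)+C_2\,Q^K(\uv)\qquad\forall\uv\in\UD.
\end{equation}
On quasi-uniform meshes with $h\le h_0$, \eqref{eq:rigidity} holds with $K=0$.
In this case, $C_2$ and $h_0>0$ depend also on the quasi-uniformity constant and on the Lipschitz character of $\Omega$.
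\end{theorem}

Set $\chi_0:=C_1/(8C_2)$.
For $0<\chi\le\chi_0$, \eqref{eq:rigidity} gives
\begin{equation}\label{eq:coercive}
\tfrac14Q^K+\chi V\ge\tfrac18Q^K+\tfrac{\chi}{C_1}J^\infty.
\end{equation}
By \eqref{eq:X}, the right-hand side controls $\int_\Omega\Phi(\dist(I+\nabla E_h\uv,\SO))$.
Applying \eqref{eq:fjm} to $\id+E_h\uv$, we find $R\in\SO$ such that
\[
\|I+G_h\uv-R\|^2\le C(\Omega,\chi)\,\big(Q^K(\uv)+\chi V(\uv)\big),
\]
which is the discrete analogue of \eqref{eq:fjm}.

\subsection{Preliminary results}

We denote by $\hull$ the convex hull of $\SO$, and set
\[
\beta(A,H):=\det A-\det H-\cof H:(A-H).
\]
This equals $\det(A-H)$ if $d=2$, and $H:\cof(A-H)+\det(A-H)$ if $d=3$.

\begin{lemma}[Algebraic inequality]\label{lem:algebraic}
There are $c_1,c_2>0$ such that, for all $A,H\in\Real^{d\times d}$,
\[
\Phi(|A-H|)\le c_1\beta(A,H)+c_2\big[\Phi(\dist(A,\SO))+\Phi(\dist(H,\hull))\big].
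\]
\end{lemma}
\begin{proof}
(i) \emph{The case $A\in\SO$, $H\in\hull$.}
We show that $\beta(A,H)\ge\frac2{27}|A-H|^2$.
If $d=2$, then $A-H$ is conformal and $\beta(A,H)=\frac12|A-H|^2$.

Let $d=3$, and let $\Delta$ be the tetrahedron with vertices $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$.
These are the diagonals of the four diagonal rotations.
The diagonal of any matrix in $\hull$ lies in $\Delta$, as follows from $\tr(R'R)\ge-1$ for $R$ a rotation and $R'$ a diagonal rotation \cite{Horn}.
Multiplying $A$ and $H$ on both sides by rotations, we may assume $H=\operatorname{diag}(s)$ with $s\in\Delta$.
Both $\beta(A,H)=1+2\det H-\cof H:A$ and $|A-H|^2=3-2H:A+|H|^2$ are then affine functions of the diagonal of $A$.
It thus suffices to consider diagonal rotations $A$ and, after multiplying by $A$, the case $A=I$.

Let $a_1,a_2,a_3\ge0$ be the barycentric coordinates of $s$ relative to the last three vertices, and let $e_1\le1$, $e_2$, $e_3$ be their elementary symmetric functions.
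Then $1-s_i=2(e_1-a_i)$, so that $|I-H|^2\le8e_1^2$ and
\[
\begin{aligned}
\beta(I,H)&=\tr\cof(I-H)-2\det(I-H)=4(e_1^2+e_2)-16(e_1e_2-e_3)\\
&\ge4(e_1^2+e_2)-\tfrac{80}9e_1e_2-\tfrac{16}9e_1^3
\ge\tfrac{20}9e_1^2-\tfrac{44}9e_2\ge\tfrac{16}{27}e_1^2.
\end{aligned}
\]
Here we have used, in this order, Schur's inequality $9e_3\ge4e_1e_2-e_1^3$, the bound $e_1\le1$, and $e_2\le e_1^2/3$.

\medskip\noindent
(ii) \emph{The general case.}
Let $A_0\in\SO$ and $H_0\in\hull$ be nearest to $A$ and $H$, and set $t:=|A_0-H_0|\le2\sqrt d$ and $e:=|A-A_0|+|H-H_0|$.
The expressions of $\beta$ above give $|\beta(A,H)-\beta(A_0,H_0)|\lesssim te+\Phi(e)$.
Hence $\beta(A,H)\ge\frac1{27}t^2-C\Phi(e)$, while $\Phi(|A-H|)\lesssim t^2+\Phi(e)$.
\end{proof}

In the rest of this subsection and in the next one, $\uv\in\UD$ is fixed and omitted from the notation, and
\[
w:=\id+E_h\uv,\qquad A:=I+G_h\uv=\pi_h\nabla w,\qquad\Xi:=\nabla w-A.
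\]
The following lemma reduces Theorem \ref{thm:rigidity} to the construction of an extension of $w_{|\partial\Omega}$ whose gradient is close to $\hull$ and almost constant on each element.

\begin{lemma}[Comparison]\label{lem:comparison}
Let $z$ be a Lipschitz map with $z=w$ on $\partial\Omega$, let $\cL\subset\Th$, and let a matrix $M_T$ be given for each $T\notin\cL$.
Set
\[
\mathcal R:=\int_\Omega\Phi(\dist(\nabla z,\hull))+\sum_{T\notin\cL}\int_T\Phi(|\nabla z-M_T|).
\]
Then, with $C_1,C_3>0$ depending only on $d$ and on the mesh regularity parameter,
\begin{equation}\label{eq:comparison}
X+J^\infty\le C_1V+C_3\big(D+S+X(\cdot\,;\cL)+\mathcal R\big).
\end{equation}
\end{lemma}
\begin{proof}
Set $Y:=\int_\Omega\Phi(|A-\nabla z|)$ and, for $T\in\cL$, $M_T:=A_{|T}$.
Using both relations in \eqref{eq:null} and then \eqref{eq:Xi}, we get
\[
\int_\Omega\beta(A,\nabla z)=V+\int_\Omega\cof\nabla z:\Xi=V+\sum_{T\in\Th}\int_T(\cof\nabla z-\cof M_T):\Xi.
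\]
With $o:=|\nabla z-M_T|$ and $k:=\dist(\nabla z,\hull)$, the last integrand is $\lesssim o\,(1+k+o)^{d-2}|\Xi|$.
By Young's inequality, for any $\epsilon>0$ it is bounded both by
\[
\epsilon\Phi(|\Xi|)+C_\epsilon\big(\Phi(o)+\Phi(k)\big)\quad\text{and by}\quad\epsilon\Phi(o)+C_\epsilon\big(\Phi(|\Xi|)+\Phi(k)\big).
\]
We use the first bound if $T\notin\cL$, and the second if $T\in\cL$.
Lemma \ref{lem:algebraic} then gives
\[
Y\le c_1V+c_1\epsilon(X+Y)+C_\epsilon\big(D+X(\cdot\,;\cL)+\mathcal R\big).
\]
Since $z-\id\in\HD$, \eqref{eq:X} yields $X+J^\infty\lesssim S+Y$.
Choosing $\epsilon$ small, we obtain $Y\le2c_1V+C(D+S+X(\cdot\,;\cL)+\mathcal R)$, and \eqref{eq:comparison} follows.
\end{proof}

We now mollify $w$ at a scale proportional to $\rho(x):=\dist(x,\partial\Omega)$.
Fix a smooth radial probability density $\varphi$ supported in the unit ball.
For $0<\theta\le\frac1{12}$, set $r(x):=\theta\rho(x)$ and
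\[
\mathcal Mf(x):=\int f(x+r(x)\xi)\,\varphi(\xi)\,{\rm d}\xi,\qquad
\cA f(x):=\frac1{|B(x,3r(x))|}\int_{B(x,3r(x))}f.
\]
Since $\rho$ is comparable to $\rho(x)$ on $B(x,3r(x))$, Fubini's theorem and Jensen's inequality give, for $f\ge0$,
\begin{equation}\label{eq:fubini}
\int_\Omega\cA f\lesssim\int_\Omega f,\qquad
\int_\Omega\Phi(\cA f)\le\int_\Omega\Phi\big((\cA f^2)^{1/2}\big)\lesssim\int_\Omega\Phi(f).
\end{equation}
Hidden constants never depend on $\theta$, whereas $C_\theta$ denotes constants that may.

\begin{lemma}[Mollification]\label{lem:mollification}
The map $\overline z:=\mathcal Mw$ is Lipschitz and coincides with $w$ on $\partial\Omega$.
Set $\cL:=\cL_{\theta^{-2}}$.
There are matrices $\overline M_T$ and a function $\omega\ge0$ with $\int_\Omega\Phi(\omega)\lesssim D+X$ such that, almost everywhere,
\begin{align}
\dist(\nabla\overline z,\hull)&\lesssim\cA\dist(A,\SO)+\cA(|\Xi|1_\cL)+\theta\omega&&\text{in }\Omega,\label{eq:mol1}\\
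|\nabla\overline z-\overline M_T|&\lesssim\theta\omega&&\text{in every }T\notin\cL,\label{eq:mol2}
\end{align}
where $1_\cL$ is the indicator function of the union of the elements of $\cL$.
\end{lemma}
\begin{proof}
Let $\omega:=(\cA\dist^2(\nabla w,\SO))^{1/2}+\cA|\Xi|$.
The bound on $\omega$ follows from \eqref{eq:fubini} and $\dist(\nabla w,\SO)\le\dist(A,\SO)+|\Xi|$.
By \eqref{eq:fjm} on a ball, for each $x$ there is $R_x\in\SO$ such that the mean of $|\nabla w-R_x|$ on $B(x,3r(x))$ is $\lesssim\omega(x)$.
Differentiating and using $\int\xi\varphi=0$, we have
\begin{equation}\label{eq:gradM}
\nabla\overline z(x)=H(x)+\theta\Big(\int(\nabla w(x+r(x)\xi)-R_x)\,\xi\,\varphi(\xi)\,{\rm d}\xi\Big)\otimes\nabla\rho(x),\qquad H:=\mathcal M(\nabla w).
\end{equation}
Thus $\overline z$ is Lipschitz and $|\nabla\overline z-H|\lesssim\theta\omega$.
The traces agree because $|\overline z-w|\le r\|\nabla w\|_{L^\infty}$.

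Write $H=\mathcal MA+\mathcal M\Xi$.
By convexity, $\dist(\mathcal MA,\hull)\lesssim\cA\dist(A,\SO)$.
The elements of $\cL$ contribute $\lesssim\cA(|\Xi|1_\cL)$ to $\mathcal M\Xi$.
If $T\notin\cL$ meets $B(x,r(x))$, then $h_T\le\theta^2\dist(T,\partial\Omega)\le2\theta r(x)$.
Hence $T\subset B(x,3r(x))$, and the kernel of $\mathcal M$ at $x$ oscillates by $\lesssim\theta r(x)^{-d}$ on $T$.
By \eqref{eq:Xi}, these elements contribute $\lesssim\theta\cA|\Xi|$.
This proves \eqref{eq:mol1}.

If $x,x'\in T\notin\cL$, then $|x-x'|\le\theta r(x)$ and $|r(x)-r(x')|\le\theta^2r(x)$.
The kernels of $\mathcal M$ at $x$ and $x'$ have integral one, are supported in $B(x,3r(x))$, and differ by $\lesssim\theta r(x)^{-d}$.
Subtracting $R_x$ from $\nabla w$, we get $|H(x)-H(x')|\lesssim\theta\omega(x)$.
Thus \eqref{eq:mol2} holds with $\overline M_T:=H(x')$ for any fixed $x'\in T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigidity}}

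\begin{proof}[General meshes]
Apply Lemma \ref{lem:comparison} with $z=\overline z$, $M_T=\overline M_T$, and $\cL=\cL_{\theta^{-2}}$.
By Lemma \ref{lem:mollification}, \eqref{eq:fubini}, and $\Phi(\theta t)\le\theta^2\Phi(t)$,
\[
\mathcal R\lesssim D+X(\cdot\,;\cL)+\theta^2X.
\]
Fix $\theta$ so small that the last term is absorbed by the left-hand side of \eqref{eq:comparison}.
We conclude by \eqref{eq:XL}, with $K_0:=C_0\theta^{-2}$.
\end{proof}

\begin{proof}[Quasi-uniform meshes, $K=0$]
Hidden constants may now depend on the quasi-uniformity constant and on the Lipschitz character of $\Omega$.
The term $\cA(|\Xi|1_\cL)$ in \eqref{eq:mol1} is no longer controlled, so we replace $\overline z$ near $\partial\Omega$ by almost rigid maps.
Set
\[
a:=4\theta^{-2}h,\qquad L:=a\,{\rm e}^{1/\theta}.
\]
On the elements of $\cL$ we have $\rho\le a/2$.
Therefore, $\cA(|\Xi|1_\cL)=0$ wherever $\rho>a$.

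\medskip\noindent
(i) \emph{Boundary patches.}
Let $(x_i)$ be a maximal $L$-separated subset of $\partial\Omega$.
If $L$ is small enough, that is, if $h\le h_0(\theta)$, then $\Omega\cap B(x_i,10L)$ is contained in a subdomain of $\Omega$ which, in suitable coordinates, reads
\[
U_i=\{|x'|<cL,\ g_i(x')<x_d<g_i(x')+cL\}.
\]
Here $c\lesssim1$, the functions $g_i$ are uniformly Lipschitz, and the bottom $\Gamma_i$ of $U_i$ lies in $\partial\Omega$.
The $U_i$ have bounded overlap.

Let $\Gamma_i^+$ be the union of the boundary faces meeting $\Gamma_i$.
Let $q_i$ be the largest of the numbers $\dist(A_{|T},\SO)$, $\alpha_T$, and $\alpha_F$, where $T$ and $F\in\Fh^\infty$ range over the elements and faces touching $\Gamma_i^+$.
These faces belong to $\Fh^0$, so that
\begin{equation}\label{eq:qi}
\sum_iL^d\Phi(q_i)\le C_\theta Q^0.
\end{equation}
Since $\Gamma_i^+$ is connected, any two of these elements are joined by a chain of at most $C_\theta$ of them, crossing only faces that touch $\Gamma_i^+$.
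On each such element, $\id+p_T\uv$ is within a multiple of $hq_i$ of a rigid motion.
By Remark \ref{rem:fjm}, consecutive rigid motions have rotations that differ by $\lesssim q_i$.
There is therefore a single rigid motion $r_i$ such that $|\id+p_T\uv-r_i|\le C_\theta hq_i$ on all these elements.

As in the proof of \eqref{eq:loc1}, the coefficients of $w-r_i$ associated with the vertices and the face bubbles of $\Gamma_i^+$ are then at most $C_\theta hq_i$.
Let $\zeta_i$ have the same coefficients there, and zero coefficients elsewhere.
We obtain
\begin{equation}\label{eq:ki}
k_i:=r_i+\zeta_i=w\ \text{ on }\Gamma_i,\qquad\|\nabla\zeta_i\|_{L^\infty(\Omega)}\le C_\theta q_i.
\end{equation}

\medskip\noindent
(ii) \emph{Mismatch between $k_i$ and $\overline z$.}
Let $p\in\{2,d\}$.
On $\Omega\cap B(x_i,5L)$, $\rho$ is comparable to $x_d-g_i(x')$.
Hardy's inequality on vertical segments, followed by Remark \ref{rem:fjm} applied to $w-\zeta_i$, gives
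\[
\begin{aligned}
\Big\|\frac{w-k_i}\rho\Big\|_{L^p(\Omega\cap B(x_i,5L))}&\lesssim\|\nabla(w-k_i)\|_{L^p(U_i)}\\
&\lesssim\|\dist(\nabla w,\SO)\|_{L^p(U_i)}+C_\theta L^{d/p}q_i.
\end{aligned}
\]
Let $m_i:=|\nabla(\overline z-k_i)|+|\overline z-k_i|/\rho$ on $\Omega\cap B(x_i,4L)$, and $m_i:=0$ elsewhere.
Since $\mathcal M$ reproduces affine maps, $\overline z-k_i=\mathcal M(w-k_i)+\mathcal M\zeta_i-\zeta_i$.
Differentiating as in \eqref{eq:gradM}, we find
\[
m_i\lesssim\cA\big(|\nabla(w-k_i)|+|w-k_i|/\rho\big)+C_\theta q_i.
\]
The balls involved in this average lie in $B(x_i,5L)$.
Summing over $i$ and using \eqref{eq:fubini} and \eqref{eq:qi},
\begin{equation}\label{eq:mi}
\sum_i\int_\Omega\Phi(m_i)\lesssim X+C_\theta Q^0.
\end{equation}

\medskip\noindent
(iii) \emph{Gluing.}
Let $\psi:=\min\{1,\theta\log^+(L/\rho)\}$, which equals $1$ where $\rho\le a$ and $0$ where $\rho\ge L$.
Take a partition of unity $(\phi_i)$ on $\{\rho\le L\}$ with $\phi_i$ supported in $B(x_i,3L)$ and $|\nabla\phi_i|\lesssim1/L$, and set $\psi_i:=\psi\phi_i$.
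Since $\psi\le\theta L/\rho$, we have $|\nabla\psi_i|\lesssim\theta/\rho$.
Moreover, $\psi_i$ oscillates by $\lesssim h/a\lesssim\theta$ on each element.
The map
\[
z:=\overline z+\sum_i\psi_i(k_i-\overline z)
\]
equals $w$ on $\partial\Omega$, and
\[
\nabla z=(1-\psi)\nabla\overline z+\sum_i\psi_i\nabla r_i+\sum_i\psi_i\nabla\zeta_i+\sum_i(k_i-\overline z)\otimes\nabla\psi_i.
\]
The first two terms form a convex combination of $\nabla\overline z$ and of rotations, in which $\nabla\overline z$ appears only where $\rho>a$.
For each $T$, fix $x_T\in T$ and set $M_T:=(1-\psi(x_T))\overline M_T+\sum_i\psi_i(x_T)\nabla r_i$.
The first term is absent if $T\in\cL$.
On $T$, we have
\begin{multline*}
\nabla z-M_T=(1-\psi(x_T))(\nabla\overline z-\overline M_T)+\sum_i\psi_i(x_T)\nabla\zeta_i\\
+\sum_i(\psi_i-\psi_i(x_T))\nabla(k_i-\overline z)+\sum_i(k_i-\overline z)\otimes\nabla\psi_i.
\end{multline*}
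Using \eqref{eq:mol1}, \eqref{eq:mol2}, and \eqref{eq:ki}, we infer that, on every element,
\[
\dist(\nabla z,\hull)+|\nabla z-M_T|\lesssim\cA\dist(A,\SO)+\theta\omega+\sum_i\big(\theta m_i+C_\theta q_i1_{B(x_i,4L)}\big).
\]
Apply Lemma \ref{lem:comparison} to this $z$, with the empty set in place of $\cL$.
By \eqref{eq:qi} and \eqref{eq:mi}, $\mathcal R\lesssim\theta^2X+C_\theta Q^0$.
Fixing $\theta$ small enough to absorb the first term concludes the proof.
\end{proof}

\subsection{Discrete Korn inequality}

Given $\gamma,\chi>0$ and $K\ge0$, define
\begin{equation}\label{eq:th}
\mathrm t_h:=\gamma\,(\mathrm s_h+\mathrm j_h^K)+\chi\,\mathrm n_h.
\end{equation}

\begin{theorem}[Discrete Korn inequality]\label{thm:korn}
There is $\kappa\in(0,1]$ such that
\begin{equation}\label{eq:korn}
\|\Gs\uv\|^2+\mathrm t_h(\uv,\uv)\ge\kappa\big(\|\Gs\uv\|^2+|\uv|_h^2\big)\qquad\forall\uv\in\UD
\end{equation}
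in each of the following cases:
\begin{enumerate}
\item[(a)] $\gamma\ge1$, $0<\chi\le\chi_0$, and $K$ is as in Theorem \ref{thm:rigidity}. In particular, $K=0$ is allowed on quasi-uniform meshes with $h\le h_0$. Here $\kappa=\min\{\frac34,2\chi/C_1\}$.
\item[(b)] $\chi=\frac12$, $\gamma\ge\gamma_0$, and $K\ge K_1$. Here $\gamma_0$, $K_1$, and $\kappa$ depend only on $d$ and on the mesh regularity parameter.
\end{enumerate}
\end{theorem}

If $\GD\ne\emptyset$, the right-hand side of \eqref{eq:korn} controls $\|G_h\uv\|^2$, by \eqref{eq:quad} and the continuous Korn inequality applied to $E_h\uv$.
If $\GD=\emptyset$, the same holds up to infinitesimal rigid motions.

\begin{proof}
(a) Write \eqref{eq:rigidity} for $t\uv$, divide by $t^2$, and let $t\to0$.
This gives
\[
\mathrm j_h^\infty(\uv,\uv)\le\tfrac{C_1}2\mathrm n_h(\uv,\uv)+C_2\big(\|\Gs\uv\|^2+(\mathrm s_h+\mathrm j_h^K)(\uv,\uv)\big).
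\]
Multiplying by $2\chi/C_1$ and using $2\chi C_2/C_1\le\frac14$ yields \eqref{eq:korn}.

\medskip\noindent
(b) Let $z\in\HD$ coincide with $E_h\uv$ on $\partial\Omega$ and satisfy $(\Ds z,\Ds\phi)=0$ for all $\phi\in H_0^1(\Omega;\Real^d)$.
Set $M:=G_h\uv-\nabla z$, $Z:=\nabla z-\pi_h\nabla z$, and $\Xi:=\Xi_h\uv$.
We have $M=\nabla(E_h\uv-z)-\Xi$ with $E_h\uv-z\in H_0^1(\Omega;\Real^d)$.
Hence, by \eqref{eq:Xi},
\[
(\Ds z,M)=-(Z_{\rm s},\Xi),\qquad\int_\Omega N(\nabla z,M)=-\int_\Omega N(Z,\Xi).
\]
Expanding $G_h\uv=\nabla z+M$, and using $\mathrm b(E_h\uv,E_h\uv)=\mathrm b(z,z)$ and the second relation in \eqref{eq:N}, we get
\begin{equation}\label{eq:korn1}
\|\Gs\uv\|^2+\tfrac12\mathrm n_h(\uv,\uv)\ge\|\Ds z\|^2+\tfrac12\|M\|^2-C\int_\Omega|Z||\Xi|.
\end{equation}
The field $z$ solves a Lam\'e system with constant coefficients.
Interior estimates and Korn's inequality on balls give $\rho^2|\nabla^2z|^2\lesssim\cA|\Ds z|^2$ with $\theta=\frac1{12}$, so that $\|\rho\nabla^2z\|\lesssim\|\Ds z\|$ by \eqref{eq:fubini}.
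If $T\notin\cL_m$, Poincar\'e's inequality gives $\|Z\|_{L^2(T)}\lesssim m^{-1}\|\rho\nabla^2z\|_{L^2(T)}$.
If $T\in\cL_m$, Korn's inequality on $T$ gives $\|Z\|_{L^2(T)}\lesssim\|\Ds z\|_{L^2(T)}$.
Using Young's inequality and the quadratic versions of \eqref{eq:X} and \eqref{eq:XL}, for $K\ge C_0m$ the last term in \eqref{eq:korn1} is bounded in modulus by
\[
\tfrac12\|\Ds z\|^2+Cm^{-2}\|M\|^2+C(\mathrm s_h+\mathrm j_h^K)(\uv,\uv).
\]
Fix $m$ such that $Cm^{-2}\le\frac14$, and set $K_1:=C_0m$ and $\gamma_0:=C+1$.
The left-hand side of \eqref{eq:korn} is then at least $\frac12\|\Ds z\|^2+\frac14\|M\|^2+\mathrm s_h(\uv,\uv)$.
This controls $\|\Gs\uv\|^2$ and, by \eqref{eq:X}, $|\uv|_h^2$.
\end{proof}

\section{Discretisation}\label{sec:scheme}

\subsection{Discrete problem}

Take parameters as in Theorem \ref{thm:korn}, and define
\begin{equation}\label{eq:ah}
\mathrm a_h(\uw,\uv):=(\bC\Gs\uw,\Gs\uv)+2\mu\,\mathrm t_h(\uw,\uv).
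\end{equation}
The scheme reads: Find $\uu\in\UD$ such that
\begin{equation}\label{eq:scheme}
\mathrm a_h(\uu,\uv)=\ell(E_h\uv)\qquad\forall\uv\in\UD.
\end{equation}
The discrete stress is $\sigma_h:=\bC\Gs\uu$.
Splitting $\bC$ into $\bC-2\mu$ and $2\mu$, we infer from \eqref{eq:C} and \eqref{eq:korn} that
\begin{equation}\label{eq:ah:coercive}
\mathrm a_h(\uv,\uv)\ge\kappa\big((\bC\Gs\uv,\Gs\uv)+2\mu|\uv|_h^2\big).
\end{equation}
The right-hand side vanishes only if $E_h\uv$ is an infinitesimal rigid motion.
Hence \eqref{eq:scheme} has a unique solution if $\GD\ne\emptyset$.
If $\GD=\emptyset$, it has a solution which is unique up to interpolates of such motions.

\subsection{Comparison with the penalised method and role of the volume defect}

The method of \cite{BDG} corresponds to $\chi=0$ and $K=\infty$, with additional element unknowns.
The obstruction in \cite[Section 4.4]{BDG} concerns positive semidefinite terms that give stability element by element.
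It does not apply here, since the local contributions to $\mathrm n_h$ are indefinite and stability is recovered only after assembly.

To see how, consider a square far from $\partial\Omega$, cut by its diagonals into four elements.
Rotating them infinitesimally, with alternating signs, about the midpoints of the sides of the square gives a nonzero $\uv$ supported in the square and such that $\Gs\uv=0$.
For this spurious mode, \eqref{eq:N} gives $\mathrm n_h(\uv,\uv)=\|G_h\uv\|^2>0$.

For a homogeneous isotropic body with Lam\'e coefficients $\mu$ and $\lambda\ge0$, the choice $\chi=\frac12$ gives
\begin{multline*}
\mathrm a_h(\uw,\uv)=\mu(G_h\uw,G_h\uv)+(\lambda+\mu)(\tr G_h\uw,\tr G_h\uv)\\
-\mu\,\mathrm b(E_h\uw,E_h\uv)+2\mu\gamma(\mathrm s_h+\mathrm j_h^K)(\uw,\uv).
\end{multline*}
On simplices $\mathrm s_h=0$.
The bulk matrix is then exactly that of the pure displacement method of \cite{BS}, which is thus extended to traction conditions by changes confined to a boundary layer.

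\begin{remark}[Sparsity]
Outside the boundary layer, a row of the matrix has at most $21$ nonzero entries on tetrahedral meshes and $33$ on hexahedral meshes.
For the penalised method, the averages on the finest meshes of \cite[Table 6]{BDG} are about $83$ and $183$, and the element unknowns add further rows.
\end{remark}

\section{Convergence analysis}\label{sec:convergence}

In this section, hidden constants also depend on $\gamma$, $\chi$, and $\kappa$.
We write $\|\tau\|_{\bC^{-1}}^2:=(\bC^{-1}\tau,\tau)$, and denote the error of the best piecewise constant approximation of the stress by
\[
\eta:=\|\sigma-\pi_h\sigma\|.
\]

\subsection{Energy error estimate}

\begin{theorem}[Energy error estimate]\label{thm:energy}
Let $u$ and $\uu$ solve \eqref{eq:weak} and \eqref{eq:scheme}.
Then
\begin{equation}\label{eq:energy}
\mu^{-1/2}\|\sigma-\sigma_h\|_{\bC^{-1}}+\|\Ds u-\Gs\uu\|+|\uu|_h\lesssim\mu^{-1}\eta,
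\end{equation}
and
\begin{equation}\label{eq:dual}
|(\sigma-\sigma_h,\nabla z)|\lesssim\eta\,\|\nabla z-\pi_h\nabla z\|\qquad\forall z\in\HD.
\end{equation}
The hidden constants are independent of $h$, $u$, and $\bC$.
\end{theorem}
\begin{proof}
By \eqref{eq:nh} and \eqref{eq:quad}, $|\mathrm t_h(\uw,\uv)|\lesssim|\uw|_h|\uv|_h$.
Korn's inequality on each element $T$, applied to $u-(\pi_T\nabla u)x$, together with \eqref{eq:quad} and \eqref{eq:C}, gives
\begin{equation}\label{eq:Iu}
|\Ih u|_h\lesssim\|\nabla u-\pi_h\nabla u\|\lesssim\|\Ds u-\pi_h\Ds u\|\lesssim\mu^{-1}\eta.
\end{equation}
Set $\ue:=\Ih u-\uu$.
We can write
\[
\begin{aligned}
\mathrm a_h(\ue,\ue)&=(\pi_h\sigma,G_h\ue)+2\mu\,\mathrm t_h(\Ih u,\ue)-(\sigma,\nabla E_h\ue)\\
&=2\mu\,\mathrm t_h(\Ih u,\ue)-(\sigma-\pi_h\sigma,\Xi_h\ue)\lesssim\eta\,|\ue|_h,
\end{aligned}
\]
where we have used $\bC\Gs\Ih u=\pi_h\sigma$, \eqref{eq:scheme}, and \eqref{eq:weak} in the first line, and \eqref{eq:Xi}, \eqref{eq:quad}, and \eqref{eq:Iu} in the second.
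By \eqref{eq:ah:coercive}, $\|\pi_h\sigma-\sigma_h\|_{\bC^{-1}}^2+\mu|\ue|_h^2\lesssim\mu^{-1}\eta^2$.
The estimate \eqref{eq:energy} follows from \eqref{eq:C}, \eqref{eq:Iu}, and the triangle inequality.

Next, \eqref{eq:weak} and \eqref{eq:scheme} give $(\sigma-\sigma_h,\nabla E_h\uv)=2\mu\,\mathrm t_h(\uu,\uv)$ for all $\uv\in\UD$.
Since $\nabla(z-E_h\Ih z)$ has zero mean on every element,
\[
(\sigma-\sigma_h,\nabla z)=(\sigma-\pi_h\sigma,\nabla(z-E_h\Ih z))+2\mu\,\mathrm t_h(\uu,\Ih z).
\]
Using \eqref{eq:quad} and \eqref{eq:energy} proves \eqref{eq:dual}.
\end{proof}

\begin{corollary}[Robustness in the quasi-incompressible limit]
Assume $\bC\tau=2\mu(x)\tau+\lambda(x)\tr(\tau)I$ with $\mu\le\mu(x)\le\mu^\sharp$ and $\lambda(x)\ge0$, and $\GN\ne\emptyset$.
Then $\|\sigma-\sigma_h\|\le C\eta$, where $C$ may depend on $\Omega$, $\GN$, and $\mu^\sharp/\mu$, but not on $h$ or $\lambda$.
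\end{corollary}
\begin{proof}
By \eqref{eq:energy}, $\|\dev(\sigma-\sigma_h)\|\le2\mu^\sharp\|\Ds u-\Gs\uu\|\le C\eta$.
Since $\GN\ne\emptyset$, there is $z\in\HD$ with $\nabla{\cdot}z=\tr(\sigma-\sigma_h)$ and $\|\nabla z\|\le C\|\tr(\sigma-\sigma_h)\|$.
Inserting it into \eqref{eq:dual} bounds the trace.
\end{proof}

\subsection{Improved $L^2$-error estimate}

\begin{theorem}[$L^2$-error estimate]\label{thm:l2}
Assume $\GD\ne\emptyset$.
For $g\in L^2(\Omega;\Real^d)$, let $z_g$ and $\sigma_g$ solve \eqref{eq:weak} with load $(g,\cdot)$.
Then
\[
\|u-E_h\uu\|\lesssim\mu^{-1}\eta\sup_{\|g\|\le1}\|\sigma_g-\pi_h\sigma_g\|.
\]
\end{theorem}
\begin{proof}
By the symmetry of $\bC$ and \eqref{eq:Xi},
\[
(g,u-E_h\uu)=(\sigma_g,\nabla u-G_h\uu)-(\sigma_g,\Xi_h\uu)=(\sigma-\sigma_h,\nabla z_g)-(\sigma_g-\pi_h\sigma_g,\Xi_h\uu).
\]
Use \eqref{eq:dual} and \eqref{eq:Iu} written for $z_g$ for the first term, and \eqref{eq:quad} and \eqref{eq:energy} for the second.
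\end{proof}

For piecewise $H^1$ stresses, $\eta\lesssim h|\sigma|_{H^1(\Th)}$.
Under elliptic regularity, the energy and $L^2$ errors are therefore of order $h$ and $h^2$ for any load in $L^2(\Omega;\Real^d)$.

\section{Finite elasticity}\label{sec:finite}

In this section, the meshes are quasi-uniform, and $\GD$ and $\GN$ are both nonempty.
We consider the stored energy
\[
W(A):=W_0(A)+\frac\lambda2(\det A-1)^2,\qquad\lambda\ge0.
\]
Here $W_0:\Real^{d\times d}\to[0,\infty]$ is frame-indifferent, lower semicontinuous, of class $C^3$ near $I$, and such that $W_0(I)=0$ and $W_0(A)\ge\Phi(\dist(A,\SO))$.
With $K$ as in Theorem \ref{thm:rigidity} and $0<\chi\le\chi_0$, the discrete energy is
\[
\mathcal E_h(\uv):=\int_\Omega W(I+G_h\uv)+S(\uv)+J^K(\uv)+\chi V(\uv)-\ell(E_h\uv).
\]
Constants may now depend on $\Omega$, $\GD$, $W_0$, $\chi$, and the quasi-uniformity constant, but never on $h$ or $\lambda$.
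By Remark \ref{rem:fjm} with $p\in\{2,d\}$, \eqref{eq:X}, and \eqref{eq:coercive},
\begin{equation}\label{eq:global}
\int_\Omega\Phi(|\nabla E_h\uv|)\lesssim D(\uv)+X(\uv)\lesssim\tfrac14Q^K(\uv)+\chi V(\uv).
\end{equation}
Thus $\mathcal E_h$ is coercive, and has a global minimiser on $\UD$ for every load.

\begin{theorem}[Convergence of global minimisers]\label{thm:finite}
There is $\epsilon_0>0$, independent of $h$ and $\lambda$, with the following property.
Let $u\in\HD\cap W^{2,\infty}(\Omega;\Real^d)$ satisfy $(DW(I+\nabla u),\nabla v)=\ell(v)$ for all $v\in\HD$.
Assume that the pressure $\varpi:=\lambda(\det(I+\nabla u)-1)$ and $u$ satisfy $\|\nabla u\|_{L^\infty}+\|\varpi\|_{L^\infty}\le\epsilon_0$.
Then, for $h\le h_1$, every global minimiser $\uu$ of $\mathcal E_h$ satisfies
\[
\|\nabla u-G_h\uu\|+|\uu|_h\le C'h.
\]
The constants $C'$ and $h_1$ depend on $\|u\|_{W^{2,\infty}}$ and $\|\varpi\|_{W^{1,\infty}}$, but not otherwise on $\lambda$.
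\end{theorem}
\begin{proof}
We write $C'$ for constants that may depend on these two norms, $C$ for constants that do not, and $\mathsf F:=I+\nabla u$.

\medskip\noindent
(i) \emph{A volume-preserving interpolate.}
Since $\GN\ne\emptyset$, the divergence has a bounded right inverse $\mathcal B:L^4(\Omega)\to W^{1,4}(\Omega;\Real^d)\cap\HD$.
It is obtained from the Bogovski\u{\i} operator \cite[Chapter III]{Galdi} and one fixed smooth field with nonzero flux through $\GN$.
For piecewise constant $q$, set
\[
\Psi(q):=q+\pi_h\det\mathsf F-\det(\pi_h\mathsf F+\pi_h\nabla\mathcal Bq).
\]
We have $|\Psi(0)|=|\pi_h\beta(\mathsf F,\pi_h\mathsf F)|\le C'h^2$.
On the ball $\|q\|_{L^4}\le2\|\Psi(0)\|_{L^4}$, H\"older's inequality gives $\pi_T|\nabla\mathcal Bq|\le C'h^{2-d/4}\le h$ for small $h$.
Moreover, $q=\tr\pi_h\nabla\mathcal Bq$, and the derivative of $\det-\tr$ vanishes at $I$.
Hence $\Psi$ has Lipschitz constant $C(\epsilon_0+h)\le\frac12$ on this ball, where it has a fixed point $q$.
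Set $\uh:=\Ih(u+\mathcal Bq)$ and $\hat A:=I+G_h\uh$.
Using Lemma \ref{lem:local}, we obtain
\begin{equation}\label{eq:hat}
\lambda(\det\hat A-1)=\pi_h\varpi,\qquad|\hat A-\mathsf F|+|\Xi_h\uh|+\alpha_T(\uh)+\alpha_F(\uh)\le C'h
\end{equation}
for all $T\in\Th$ and $F\in\Fh^\infty$.
In particular, $|\hat A-I|\le2\epsilon_0$ for small $h$.

\medskip\noindent
(ii) \emph{Elastic energy.}
Set $\ue:=\uu-\uh$, $H:=G_h\ue$, $\Xi:=\Xi_h\ue$, and $\mathcal Z:=\int_\Omega\Phi(|\nabla E_h\ue|)$.
By Jensen's inequality, $\int_\Omega(\Phi(|H|)+\Phi(|\Xi|))\le C\mathcal Z$.
We claim that
\begin{equation}\label{eq:bregman}
W(\hat A+H)-W(\hat A)-DW(\hat A):H\ge\tfrac14\Phi(\dist(I+H,\SO))-C\epsilon_0\Phi(|H|).
\end{equation}
By the first relation in \eqref{eq:hat}, the volumetric energy contributes to the left-hand side
\[
\tfrac\lambda2\big(\det(\hat A+H)-\det\hat A\big)^2+(\pi_h\varpi)\,\beta(\hat A+H,\hat A)\ge-C\epsilon_0\Phi(|H|).
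\]
Fix $r_0>0$ such that $W_0$ is $C^3$ on the closed ball of centre $I$ and radius $2r_0$, and take $2\epsilon_0\le r_0$.
If $|H|\le r_0$, Taylor's formula shows that $W_0$ contributes at least $W_0(I+H)-C\epsilon_0|H|^2$.
If $|H|>r_0$, we use instead
\[
W_0(\hat A+H)\ge\tfrac14\Phi(\dist(I+H,\SO))-\Phi(2\epsilon_0),\qquad W_0(\hat A)+|DW_0(\hat A)|\le C\epsilon_0.
\]
This proves \eqref{eq:bregman}.
Furthermore, $DW(\hat A)=DW_0(\hat A)+(\pi_h\varpi)\cof\hat A$ differs from $DW(\mathsf F)$ by at most $C'h$.
By \eqref{eq:Xi} and the equilibrium equation,
\begin{equation}\label{eq:linear}
|(DW(\hat A),H)-\ell(E_h\ue)|=|(DW(\hat A)-DW(\mathsf F),\nabla E_h\ue)|\le C'h\mathcal Z^{1/2}.
\end{equation}

\medskip\noindent
(iii) \emph{Stabilisation and volume defect.}
By \eqref{eq:hat} and $\Phi(s+t)\le4(\Phi(s)+\Phi(t))$,
\begin{equation}\label{eq:stab}
(S+J^K)(\uu)-(S+J^K)(\uh)\ge\tfrac14(S+J^K)(\ue)-C'h^2.
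\end{equation}
By \eqref{eq:Xi}, $V(\uv)=-\int_\Omega\beta(I+G_h\uv+\Xi_h\uv,I+G_h\uv)$.
The explicit expressions of $\beta$ and \eqref{eq:hat} give $|V(\uh)|\le C'h^2$ and
\begin{equation}\label{eq:vol}
\begin{aligned}
|V(\uu)-V(\ue)|&\le\int_\Omega\Big(C\epsilon_0|\Xi|^2+C'h(h+|\Xi|)(1+|H|+|\Xi|)\Big)\\
&\le(C\epsilon_0+C'h)\mathcal Z+C'h\mathcal Z^{1/2}+C'h^2.
\end{aligned}
\end{equation}

\medskip\noindent
(iv) \emph{Conclusion.}
Collecting \eqref{eq:bregman}--\eqref{eq:vol} and using minimality,
\[
0\ge\mathcal E_h(\uu)-\mathcal E_h(\uh)\ge\tfrac14Q^K(\ue)+\chi V(\ue)-(C\epsilon_0+C'h)\mathcal Z-C'h\mathcal Z^{1/2}-C'h^2.
\]
By \eqref{eq:global}, the sum of the first two terms on the right is at least $\mathcal Z/C$.
For $\epsilon_0$ and $h$ small, we infer that $\mathcal Z\le C'h^2$, and then that $\frac14Q^K(\ue)+\chi V(\ue)\le C'h^2$.
Hence $\|G_h\ue\|\le C'h$ and, by \eqref{eq:coercive}, $|\ue|_h\le C'h$.
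The conclusion follows from \eqref{eq:hat}.
\end{proof}

\begin{remark}[Range of validity]
Theorem \ref{thm:rigidity} holds for deformations of any size, whereas Theorem \ref{thm:finite} requires the exact solution to be close to the reference configuration.
Whether the volume defect alone stabilises the bulk at large strains is not addressed here.
\end{remark}

\end{document}
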